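\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\wt}{wt}

\title{Degree conditions for spanning hypergraphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $k>d\ge1$, we determine up to a constant factor the proportion of edges that may be missing at each $d$-set of a large $k$-uniform hypergraph if it is to contain every spanning hypergraph of maximum degree $\Delta$.
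For graphs this is the subject of the Bollob\'as--Eldridge--Catlin conjecture, and the order is $1/\Delta$.
In general the answer depends on parity: the order is $(\log\Delta)/\Delta$ if $k$ is odd and $d=k-1$, and $1/\Delta$ otherwise.
Under codegree conditions, the logarithmic gain is available for every hypergraph in which no edge is the symmetric difference of two others.
In particular, minimum degree $(1-c\log\Delta/\Delta)n$ forces all spanning triangle-free graphs of maximum degree $\Delta\le n^{1/3}$, which was previously known for bipartite graphs.
We also show that codegree $(1-(1-o(1))/\Delta)n$ always suffices, with a leading constant that is sharp for even $k$.
\end{abstract}

\maketitle

\section{Introduction}
Sauer and Spencer~\cite{SS} proved that an $n$-vertex graph of minimum degree greater than $(1-\frac1{2\Delta})n$ contains every $n$-vertex graph of maximum degree $\Delta$.
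Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Cat} conjectured that $2\Delta$ can be replaced by $\Delta+1$, and Lin and Yang~\cite{LY} recently confirmed this for fixed $\Delta$ and large $n$.
We study the same problem for $k$-uniform hypergraphs, or \emph{$k$-graphs}.
We write $\delta_d(H)$ and $\Delta_d(H)$ for the smallest and largest number of edges of a $k$-graph $H$ through a set of $d$ vertices. The parameter $\delta_{k-1}(H)$ is the \emph{minimum codegree}.

Optimal degree conditions are known for several special families, notably for various kinds of spanning hypertrees~\cite{CL,PSS,PP}.
Our starting point is the work of Rao, Sanhueza-Matamala, Sun, Wang and Zhou~\cite{RSSWZ}, who showed that the codegree threshold for expansions of bounded-degree trees is governed by a parity obstruction.
Much less is known without structural assumptions.
To our knowledge, the best general bound comes from a packing theorem of Lu and Sz\'ekely~\cite{LS}: relative minimum degree above $1-1/(2ek\Delta)$ forces every spanning $k$-graph $F$ with $\Delta_1(F)\le\Delta$.
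Better bounds have been obtained for clique factors~\cite{DHLP,LM}.

\subsection{Embedding hypergraphs of bounded degree}
Our main result shows that in odd uniformity the analogy with graphs gives the wrong order of magnitude.

\begin{theorem}\label{thm:odd}
For every odd $k\ge3$ there is $c>0$ such that, whenever $2\le\Delta\le n^{1/3}$, every $n$-vertex $k$-graph $H$ with
\[\delta_{k-1}(H)\ge\Big(1-c\,\frac{\log\Delta}{\Delta}\Big)n\]
contains every $n$-vertex $k$-graph $F$ with $\Delta_1(F)\le\Delta$.
\end{theorem}

Here $F$ may be an expander and may contain large cliques.
The bound is best possible up to the value of $c$ (Proposition~\ref{prop:random}).
Lo and Zhao~\cite{LZ} found the same order of magnitude for the problem of forcing a single clique of fixed size.

\subsection{Parity obstructions and triangles}
Theorem~\ref{thm:odd} fails for every even $k$ (Proposition~\ref{prop:parity}), and one small configuration is responsible.
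A \emph{triangle} in a $k$-graph consists of three edges $e,f,g$ with $e\triangle f=g$.
For $k=2$ this is the usual notion.
Since $|e\triangle f|$ is even, there are no triangles when $k$ is odd.
Thus Theorem~\ref{thm:odd} is a special case of the following result.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $\eps>0$ there is $c>0$ such that the following holds whenever $2\le\Delta\le n^{1/3}$.
Let $F$ be an $n$-vertex $k$-graph with $\Delta_1(F)\le\Delta$ in which every vertex lies in at most $\Delta^{2-\eps}$ triangles.
Then every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(1-c\log\Delta/\Delta)n$ contains $F$.
\end{theorem}

This is new already for graphs.
Allen, B\"ottcher, Skokan and Sudakov~\cite{ABSS} proved it for bipartite graphs $F$ with $\Delta\le0.001n^{1/5}$, by embedding one side at random and then matching the other.
Theorem~\ref{thm:main} covers all triangle-free graphs.
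Taking $H$ complete multipartite shows that it is a spanning version of Johansson's bound $O(\Delta/\log\Delta)$ on their chromatic number~\cite{Joh}, and of its extension to polynomially sparse neighborhoods~\cite{AKS}.

\subsection{Other results}
Let $\delta_{k,d}(\Delta)$ be the infimum of all $\delta$ such that, for large $n$, every $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$ contains every $n$-vertex $k$-graph $F$ with $\Delta_1(F)\le\Delta$.
We obtain the order of $1-\delta_{k,d}(\Delta)$ in all cases.

\begin{theorem}\label{thm:order}
For all $k>d\ge1$ and $\Delta\ge2$,
\[1-\delta_{k,d}(\Delta)=\begin{cases}\Theta_k(\log\Delta/\Delta)&\text{if $k$ is odd and $d=k-1$,}\\ \Theta_k(1/\Delta)&\text{otherwise.}\end{cases}\]
\end{theorem}

Under codegree conditions, the leading term of the Bollob\'as--Eldridge--Catlin bound is valid in every uniformity.

\begin{theorem}\label{thm:constant}
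For every $k\ge3$ we have $\delta_{k,k-1}(\Delta)\le1-(1-o(1))/\Delta$ as $\Delta\to\infty$.
If $k$ is even and $\Delta$ runs through the powers of two, then $\delta_{k,k-1}(\Delta)=1-(1+o(1))/\Delta$.
\end{theorem}

\subsection{Ideas behind the proofs}
To prove Theorem~\ref{thm:main}, we let each vertex of $F$ choose a few vertices of $H$, and each vertex of $H$ choose a few vertices of $F$, in such a way that all choices are compatible.
An expander and Hall's theorem turn these choices into a spanning embedding, so no absorption is needed.

We find the choices by a counting induction of the kind introduced by Rosenfeld~\cite{Ros}.
Such inductions were applied to sparse graph coloring by Hurley and Pirot~\cite{HP} and Martinsson~\cite{Mar}, following the resampling argument of Molloy~\cite{Mol}.
For conflict-free matchings with small codegrees, a logarithmic gain was obtained by Delcourt and Postle~\cite{DP}.

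Two difficulties are particular to our setting.
First, the neighborhood of a vertex of $F$ can be dense, and a pair can lie in $\Delta$ edges.
We therefore resample one choice at a time, and show that the number of obstacles to a given placement behaves like a mixed Poisson variable.
This is in the spirit of the method of exchangeable pairs~\cite{CDM}.
Secondly, for $k\ge3$ the codegree condition limits the obstacles faced by a vertex of $F$, but not those faced by a vertex of $H$.
We control the latter with a convex penalty.

Theorem~\ref{thm:constant} has a separate and shorter proof.
It uses a random greedy embedding tuned by Brouwer's fixed point theorem, and finishes with switching absorbers as in~\cite{BMPP,RSSWZ}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains notation and a more detailed sketch, and Section~\ref{sec:lower} contains the lower bounds.
Theorem~\ref{thm:main} occupies the next four sections: we prepare tools in Section~\ref{sec:tools}, define a probability space in Section~\ref{sec:states}, analyze switchings in Section~\ref{sec:switch}, and finish in Section~\ref{sec:main}.
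We treat hypergraphs with arbitrarily many triangles in Section~\ref{sec:greedy}, deduce Theorems~\ref{thm:order} and~\ref{thm:constant} in Section~\ref{sec:short}, and list open problems in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basic notions and notation}
Logarithms are natural.
In a hierarchy $a\gg b\gg\dotsb$, each constant is chosen sufficiently small in terms of those to its left.
We write $X+x$ and $X-x$ for adding and deleting an element.

The vertices of $F$ are \emph{guests}, and $U=V(F)$.
For distinct guests, $\deg(uv)$ is the number of edges containing both, and we put $\deg(vv)=0$.
Two guests are \emph{adjacent} if $\deg(uv)>0$, and distances refer to this relation.
Put $\lambda=1/(2k)$.
A guest $u\ne v$ is \emph{light for $v$} if $\deg(uv)\le\Delta^{1-\lambda}$, and \emph{heavy for $v$} otherwise.
At most $k\Delta^\lambda$ guests are heavy for $v$. Hence
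\begin{equation}\label{eq:heavy}
\text{there are $o(\sqrt\Delta)$ sets of at most $k-1$ guests that are all heavy for $v$.}
\end{equation}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
Let $B$ be a $k$-graph on an $n$-set $V$ of \emph{hosts}, disjoint from $U$.
One should think of $B$ as the complement of $H$.
A \emph{pair} is an element of $U\times V$, and we view sets of pairs as bipartite graphs.
A \emph{conflict on $e\in E(F)$} is a set of $k$ pairs whose guests form $e$ and whose hosts form an edge of $B$.
A set of pairs is \emph{separated} if no host is paired with two adjacent guests.
Most of our work goes into the following statement.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $1/k,\eps\gg c\gg1/\Delta$ and $n\ge\Delta^3$.
Let $F$ be as in Theorem~\ref{thm:main}, and suppose $\Delta_{k-1}(B)\le pn$, where $p=c\log\Delta/\Delta$.
Then there is a separated, conflict-free $\Gamma\subseteq U\times V$ in which every subset $X$ of $U$ or of $V$ has at least $2|X|/3$ neighbors.
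\end{lemma}

We give each vertex a constant number of tokens, to be placed on the opposite side.
We show that adding the tokens of one more vertex decreases a weighted count of valid placements by a factor of at most $\Delta$.
By induction, the tokens in a random placement then have many alternative positions.
Moving them, we show that a pair which often lies in at most $h$ conflicts lies in none with probability $e^{-O(h)}$, provided $h$ is a small multiple of $\log\Delta$.

The pairs at a given guest lie in $O(p\Delta)$ conflicts on average, as required.
The penalty ensures a similar bound for most hosts.
Each remaining host is \emph{pinned}: it gives up its tokens and receives one guest from a sparse reservoir.

\section{The parity obstruction}\label{sec:lower}
In both constructions we label the vertices by elements of a group and forbid certain sums, much as in~\cite{RSSWZ}.
For even $k$, the first one is a variant of the construction of Frankl and Sidorenko for the Tur\'an problem of expanded cliques; see~\cite{KS}.

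\begin{proposition}\label{prop:parity}
Let $2\le q\le\Delta$, where $q$ is a power of two.
If $k$ is even, then $\delta_{k,d}(\Delta)\ge1-1/q$ for all $d<k$.
If $k$ is odd and $d\le k-2$, then $\delta_{k,d}(\Delta)\ge1-k/q$.
\end{proposition}

\begin{proof}
Write $q=2^r$ and label $n$ vertices by $\mathbb Z_2^r$ as evenly as possible.
For even $k$, let $H$ consist of the $k$-sets with nonzero sum.
Its relative minimum $d$-degree is $1-1/q-o(1)$.
Take $q+1$ disjoint sets $X_i$ of size $k/2$, and let $F$ have the edges $X_i\cup X_j$, together with isolated vertices.
Then $\Delta_1(F)=q$.
Under any injection into $V(H)$, two of the sets $X_i$ have the same sum, and their union is sent to a non-edge.

For odd $k$, let $H$ consist of the $k$-sets with no $(k-1)$-subset of sum zero.
As $d<k-1$, its relative minimum $d$-degree is at least $1-k/q-o(1)$.
Take the $(k-1)$-graph defined above and add a new private vertex to each edge.
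The same argument shows that the resulting $k$-graph is not contained in $H$.
\end{proof}

\begin{proposition}\label{prop:random}
Let $1/k\gg1/\Delta\gg1/n$.
There are $n$-vertex $k$-graphs $F\not\subseteq H$ such that $F$ has no triangles, $\Delta_1(F)\le\Delta$, and $\delta_{k-1}(H)\ge(1-500k\log\Delta/\Delta)n$.
\end{proposition}

\begin{proof}
Let $q=\lfloor\Delta/(400k\log\Delta)\rfloor$.
Label $n$ vertices evenly by $\mathbb Z_q$, and let $H$ consist of the $k$-sets with nonzero sum.
Sample $m=\lceil20nq\log q\rceil$ independent uniform $k$-subsets of $U$.
For a fixed even labeling of $U$, each sample has sum zero with probability at least $1/(2q)$.
By Chernoff's inequality, fewer than $m/(4q)$ samples do so with probability at most $e^{-m/(16q)}=o(q^{-n})$.
So with high probability this happens for no even labeling.

Delete every sample that lies in a triangle or has a vertex lying in more than $\Delta$ samples.
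The expected number of triangles is bounded as $n\to\infty$, and the expected degrees are at most $\Delta/10$.
Hence we delete at most $km2^{-\Delta}+O(1)<m/(10q)$ samples in expectation.
With positive probability the remaining $k$-graph $F$ has an edge of sum zero under every even labeling, and then $F\not\subseteq H$.
\end{proof}

\section{Tools}\label{sec:tools}
\subsection{Packings and expanders}
Lu and Sz\'ekely~\cite{LS} proved that two $n$-vertex $k$-graphs with $m_1,m_2$ edges, in which each edge meets at most $d_1,d_2$ others, have edge-disjoint copies on a common $n$-set if $(d_1+1)m_2+(d_2+1)m_1<\binom nk/e$.
Applied to $F$ and the complement of $H$, this gives the following.

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $F$ and $H$ are $n$-vertex $k$-graphs with $\Delta_1(F)\le\Delta$ and $\delta_1(H)>(1-\frac1{2ek\Delta})\binom{n-1}{k-1}$, then $H$ contains $F$.
\end{theorem}

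We also use a standard expander.

\begin{lemma}\label{lem:expander}
For large $n$ there is a bipartite graph with parts of size $n$ and maximum degree at most $30$ in which every subset $X$ of either part with $|X|\le\lceil n/2\rceil$ has at least $3|X|/2$ neighbors.
\end{lemma}

\begin{proof}
The union of $30$ random perfect matchings fails with probability at most
\[2\sum_{s=1}^{\lceil n/2\rceil}\binom ns\binom n{\lfloor3s/2\rfloor}\Big(\frac{3s}{2n}\Big)^{30s}\le2\sum_{s\ge1}\big(19\cdot0.8^{27}\big)^s<1.\qedhere\]
\end{proof}

\subsection{Constants and the reservoir}
From here until the proof of Lemma~\ref{lem:cover} is complete, we work in its setting.
Choose constants with
\[1/k,\eps\gg\gamma\gg1/T\gg\eta\gg1/M\gg c\gg1/\Delta,\]
where $T$ is an even integer, and put
\[\zeta=\Delta^{-\gamma},\qquad\theta=\zeta^{20},\qquad S=\theta^{-6},\qquad h=\lceil\eta\log\Delta\rceil.\]
Constants in $O(\cdot)$ may depend on $k,\gamma,T,M$, but not on $c,\Delta,n$.
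Terms $o(1)$ tend to zero as $\Delta\to\infty$, uniformly in $n$.
We often use that $\Delta^2/n\le1/\Delta$ and $S^k\zeta^{-10}\le\Delta^{\lambda/10}$.

\begin{lemma}\label{lem:reservoir}
There is $R\subseteq U$ with $\theta n/2\le|R|\le2\theta n$ such that every guest $v$ satisfies the following, where $R_v=\{u\in R:\deg(uv)>\zeta^{10}\Delta\}$.
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} $|R_v|\le1/\gamma$, and at most $\zeta^5\Delta$ edges through $v$ meet $R\setminus(R_v+v)$.
\item\label{R2} There are at most $\zeta^{10}\Delta^2$ choices of edges $e,f$ through $v$ such that $e$ contains a guest light for $v$, no such guest lies in $e\cap f$, and some edge $g$ satisfies $e\triangle f\subseteq g\subseteq e\cup f\cup R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each guest into $R$ independently with probability $\theta$, and fix $v$.
At most $k\zeta^{-10}$ guests can belong to $R_v$, so $\Pr[|R_v|>1/\gamma]\le(k\zeta^{10})^{1/\gamma}=O(\Delta^{-10})$.
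The sum of $\deg(uv)$ over $u\in R\setminus R_v$ has mean at most $k\theta\Delta$ and terms at most $\zeta^{10}\Delta$.
By Chernoff's inequality it exceeds $\zeta^5\Delta$ with probability at most $2^{-\zeta^{-5}}$.

For \ref{R2}, consider the triples $(e,f,g)$ that satisfy all its conditions except possibly $g\subseteq e\cup f\cup R$.
There are $O(\Delta^2)$ of them, since $g$ meets $e$ and $f\subseteq e\cup g$.
Each is determined up to $O(1)$ choices by $g$ and $e\cap f$, and by \eqref{eq:heavy} there are $o(\sqrt\Delta)$ choices for $e\cap f$.
Thus at most $\Delta^{3/2}$ triples have $g\cap e\cap f\ne\emptyset$.
Likewise, for each guest $z$, the number $a_z$ of triples with $z\in g$ is at most $\Delta^{3/2}$.
At most $2\Delta^{2-\eps}$ triples have $g=e\triangle f$.
Every other triple relevant to \ref{R2} is counted by $\sum_{z\in R}a_z$.
This sum has mean $O(\theta\Delta^2)$, and exceeds $\zeta^{11}\Delta^2$ with probability at most $2^{-\Delta^{1/4}}$.

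Finally, split $U$ into blocks of size between $\Delta$ and $2\Delta$, and require $R$ to have density between $\theta/2$ and $2\theta$ in each.
All our bad events have probability $O(\Delta^{-10})$.
Those for $v$ depend only on guests within distance two of $v$, so the dependency degree is $O(\Delta^4)$.
The Lov\'asz Local Lemma finishes the proof.
\end{proof}

We fix such a set $R$.

\subsection{Loads and the penalty}
Let $\Gamma$ be a set of pairs of maximum degree at most $4T$.
For $1\le j\le k-1$ and $X\in V^j$, define the \emph{load} $t_X=t_X(\Gamma)$ as follows.
The number $nt_X$ counts the choices of an edge $e\in E(F)$ and $k-j$ pairs of $\Gamma$ with distinct guests in $e$, whose hosts together with the entries of $X$ form an edge of $B$.
We always have $t_X=O(\Delta)$. If $j=k-1$, then $t_X\le4Tp\Delta$.

Let $\partial_{vx}t_X$ be the increase in $t_X$ when $(v,x)$ is added to $\Gamma$.
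Let $\conf(v,x)$ be the number of conflicts in $\Gamma+(v,x)$ that contain $(v,x)$.
For $j\le k-2$, the definitions and the codegree bound on $B$ give
\begin{gather}
0\le\partial_{vx}t_X=O(\Delta/n),\qquad\sum_x\partial_{vx}t_X=O(p\Delta),\qquad\sum_v\partial_{vx}t_X\le k\,t_{Xx},\label{eq:inc}\\
\sum_x\conf(v,x)=O(p\Delta n),\qquad\sum_v\conf(v,x)\le n\,t_x.\label{eq:conf}
\end{gather}

Let $\psi$ be the convex function with $\psi(0)=0$ and $\psi'(s)=\min\{1,s^+\}$, where $s^+=\max\{s,0\}$.
Given a set $P$ of hosts, let $I_X$ indicate that $X$ has no entry in $P$.
For $1\le j\le k-2$ define
\begin{equation}\label{eq:Phi}
\Phi_j=\min_{s\ge0}\Big(s+S^j\E_X\big[I_X\,\psi(t_X-s)\big]\Big),
\end{equation}
where $X$ is uniform in $V^j$.
This is a smoothed average of the largest $S^{-j}$ proportion of the loads.
The \emph{penalty} and the \emph{cost} of a pair are
\[\Psi(\Gamma,P)=n\sum_{j=1}^{k-2}M^j\Phi_j,\qquad\cost(v,x)=\Psi(\Gamma+(v,x),P)-\Psi(\Gamma,P).\]
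Both are nonnegative, and both vanish if $k=2$.

The minimum in \eqref{eq:Phi} is attained at the least $s=s_j\ge0$ for which the function $D_j(X)=S^jI_X\psi'(t_X-s)$ has mean at most one.
From now on $D_j$ refers to this value of $s$. Note that $0\le D_j\le S^j$ and $s_j\le\Phi_j$.
For a host $x$, put
\[\ell_1(x)=t_x,\qquad\ell_{j+1}(x)=\E_X[D_j(X)\,t_{Xx}],\qquad\exc(x)=\sum_{j=1}^{k-2}\big(\ell_j(x)-\Phi_j-1\big)^+.\]
We call $\exc(x)$ the \emph{excess} of $x$. We always have $\ell_{k-1}(x)=O(p\Delta)$.

\begin{lemma}\label{lem:penalty}
The following hold.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P1} For each guest $v$, the average of $\cost(v,x)$ over $x$ is $O(p\Delta)+o(1)$.
\item\label{P2} For each host $x$, the average of $\cost(v,x)$ over $v$ is at most $k\sum_{j=1}^{k-2}M^j\ell_{j+1}(x)+o(1)$.
\item\label{P3} Adding a pair $(u,z)\ne(v,x)$ to $\Gamma$ changes $\cost(v,x)$ by $O\big(S^k(p\deg(uv)+\Delta^2/n)\big)$. Adding any pair changes $\exc(x)$ by $O(S^k\Delta^2/n)$.
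\item\label{P4} If $x\notin P$, then $\Psi(\Gamma,P+x)\le\Psi(\Gamma,P)-S\exc(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a pair changes every load by $O(\Delta/n)$.
It therefore changes $s_j$ and $\Phi_j$ by $O(\Delta/n)$, and each $D_j(X)$ by $O(S^k\Delta/n)$.
Since $\psi'$ is $1$-Lipschitz, substituting the old and the new minimizer in \eqref{eq:Phi} gives
\[\cost(v,x)=n\sum_{j=1}^{k-2}M^j\E_X\big[D_j(X)\,\partial_{vx}t_X\big]+O(S^k\Delta^2/n).\]
Now \ref{P1} and \ref{P2} follow from \eqref{eq:inc}.

The quantity $n\E_X[D_j(X)\partial_{vx}t_X]$ is a sum of $O(\Delta)$ terms of the form $\E_X[D_j(X)\mathbf 1(Y\cup X\in E(B))]$, each at most $S^kp$.
Adding $(u,z)$ changes each term by $O(S^k\Delta/n)$ and creates $O(\deg(uv))$ new terms.
This gives the first part of \ref{P3}. The second part follows from the first two sentences of the proof and $t_X=O(\Delta)$.

For \ref{P4}, keep $s=s_j$ in \eqref{eq:Phi} and discard the tuples ending in $x$.
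Put $D_0=1$.
As $\psi(s)\ge(s-1)^+$, the quantity $n\Phi_j$ drops by at least
\[S\E_{X\in V^{j-1}}\big[D_{j-1}(X)(t_{Xx}-s_j-1)^+\big]\ge S\big(\ell_j(x)-\Phi_j-1\big)^+.\qedhere\]
\end{proof}

\subsection{Pinnings}
Pinned pairs will never move, so we must avoid conflicts among them.

\begin{lemma}\label{lem:pinnings}
There is a family of conflict-free matchings $\xi\subseteq R\times V$, called \emph{pinnings}, that contains the empty matching and satisfies the following.
\begin{enumerate}
\item For every pinning $\xi$ and every host $x$ we have $t_x(\xi)\le\theta^2$.
\item If $k\ge3$, $|\xi|<\theta^4n$ and $\xi$ does not cover $x$, then $\xi+(u,x)$ is a pinning for at least half of all $u\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=2$ take only the empty matching.
Otherwise put $\nu=n/(2^k\Delta)$, and take all conflict-free matchings $\xi\subseteq R\times V$ with $|\xi|\le2\theta^4n$ and
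\begin{equation}\label{eq:pin}
\sum_{X\in V^j}e^{\nu t_X(\xi)}\le n^k\exp\Big(\frac{\nu|\xi|\log\Delta}{\theta n}\Big)\qquad\text{for }1\le j\le k-2.
\end{equation}
For these $j$ we get $t_X(\xi)\le k\log n/\nu+2\theta^3\log\Delta\le\theta^2$, which proves (i).
For $j=k-1$ we have $t_X(\xi)\le p\Delta$. So all loads of $\xi$ are at most $c\log\Delta$.

By \eqref{eq:inc}, the average of $\partial_{ux}t_X$ over $u\in R$ is at most $2kc\log\Delta/(\theta n)$.
Also $\nu\partial_{ux}t_X\le1$, so $e^{\nu\partial_{ux}t_X}\le1+2\nu\partial_{ux}t_X$.
By Markov's inequality, $\xi+(u,x)$ violates \eqref{eq:pin} for at most $4k^2c|R|$ guests $u\in R$.
Fewer than $\theta^4n$ guests are covered by $\xi$, and by \eqref{eq:conf} at most $\theta^2n$ guests create a conflict.
This proves (ii).
\end{proof}

\section{Random partial covers}\label{sec:states}
Each vertex of $U\cup V$ owns $T$ labeled \emph{tokens}.
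To \emph{place} a token is to give it a \emph{value} on the side opposite to its owner. The owner and the value form the pair of the token.
A \emph{configuration} $\sigma$ consists of a pinning $\xi$, whose pairs and hosts are called \emph{pinned}, and a placement of some tokens not owned by pinned hosts.
Let $\Gamma$ consist of $\xi$ and the pairs of the placed tokens. We require that
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} each vertex is the value of at most $3T/2$ tokens, and no guest in $R$ is a value;
\item\label{S2} no pair occurs twice, and $\Gamma$ is separated;
\item\label{S3} $\Gamma$ is conflict-free.
\end{enumerate}
Then $\Gamma$ has maximum degree at most $3T$.
We take $P$ to be the set of pinned hosts, and give a configuration with $m$ placed tokens the weight
\[\wt(\sigma)=n^{-m-|\xi|}\exp\big(-\Psi(\Gamma,P)-\theta^{-5}|\xi|\big).\]

Let $\tau$ be an unplaced token.
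A value $\alpha$ is \emph{legal} if placing $\tau$ there gives a configuration.
Put $\omega_\tau(\alpha)=e^{-\cost}$ for legal $\alpha$, using the cost of the resulting pair, and put $\omega_\tau(\alpha)=0$ otherwise.
The \emph{mass} of $\tau$ is $m_\tau=\frac1n\sum_\alpha\omega_\tau(\alpha)\le1$.
For a placed token these notions refer to the configuration with $\tau$ removed.
A token is \emph{mobile} if $m_\tau\ge\zeta$.

\begin{lemma}\label{lem:mass}
Suppose that a token other than $\tau$ is placed, with pair $(u,z)$.
If $\tau$ is owned by a guest $w$, then $m_\tau$ changes by $O(S^k(p\deg(uw)+\Delta^2/n))$.
If $\tau$ is owned by a host, then $m_\tau$ changes by $O(S^k\Delta^2/n)$.
\end{lemma}

\begin{proof}
In the first case, a value $y\ne z$ becomes illegal only if $(w,y)$ lies in a conflict with $(u,z)$. There are $O(pn\deg(uw))$ such values.
In the second case, only $u$ and its $O(\Delta)$ neighbors can become illegal.
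Apply \ref{P3} to all other values.
\end{proof}

For $A\subseteq U\cup V$, an \emph{$A$-state} is a configuration whose placed tokens are exactly those of the unpinned vertices of $A$.
Hosts outside $A$ may also be pinned.
Let $Z(A)$ be the total weight of all $A$-states, and note that $Z(\emptyset)\ge1$.
Call $A$ \emph{good} if $Z(A')\ge Z(A'-a)/\Delta$ whenever $a\in A'\subseteq A$.
Our aim is to show that every set is good.

\emph{Until the proof of Lemma~\ref{lem:cover}, the set $A$ is good, and probabilities refer to an $A$-state chosen proportionally to its weight.}
Given the rest of the state, a token $\tau$ has value $\alpha$ with probability $\omega_\tau(\alpha)/(nm_\tau)$.
A state is \emph{typical} if $\Psi\le3n\log\Delta$ and $|\xi|<\theta^4n$.

\begin{lemma}\label{lem:mobile}
The state is typical with probability $1-o(1)$.
For each guest $u$, the probability that the pair of some immobile token contains $u$ is at most $\Delta^{-10}$.
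\end{lemma}

\begin{proof}
As $A$ is good, $Z(A)\ge\Delta^{-2n}$.
The factors $n^{-m-|\xi|}$ sum to at most $2^n$ over all $A$-states.
So the states that are not typical have total weight at most $2^n(\Delta^{-3n}+e^{-n/\theta})=o(Z(A))$.

Fix a token $\tau$ owned by $a\in A$ and a value $\alpha$.
Removing the tokens of $a$ from a state gives an $(A-a)$-state $\sigma_0$.
By Lemma~\ref{lem:mass}, tokens with the same owner change each other's mass by $o(\zeta)$.
So if $\tau$ was immobile, then every token of $a$ has mass at most $2\zeta$ in $\sigma_0$, and in every extension of $\sigma_0$ by other tokens of $a$.
Placing these tokens one at a time, we get
\[\Pr[\tau\text{ is immobile and has value }\alpha]\le\frac{Z(A-a)}{Z(A)}\cdot\frac{(2\zeta)^{T-1}}n\le\frac{\Delta(2\zeta)^{T-1}}{n}.\]
At most $2Tn$ choices of $(\tau,\alpha)$ give a pair containing $u$, and $\gamma\gg1/T$.
\end{proof}

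\begin{lemma}\label{lem:spread}
Let $u$ be a guest.
Suppose that an event $\mathcal E$ and a set $Y$ of $O(pn)$ hosts are increasing functions of the set of pairs of $\Gamma$ not containing $u$.
Then
\[\Pr[\mathcal E\text{ holds and some token has its pair in }\{u\}\times Y]\le O(p/\zeta)\Pr[\mathcal E]+\Delta^{-10}.\]
\end{lemma}

\begin{proof}
Fix a host $y$ and one of the $2T$ tokens $\tau$ of $u$ or $y$, and condition on the rest of the state.
If $\tau$ is mobile, its pair is $(u,y)$ with probability at most $1/(\zeta n)$.
If $\mathcal E$ holds and $y\in Y$ for this value of $\tau$, then by monotonicity the same is true for every value of $\tau$.
So mobile tokens contribute at most $\frac{2T}{\zeta n}\sum_y\Pr[\mathcal E,\ y\in Y]=O(p/\zeta)\Pr[\mathcal E]$.
Lemma~\ref{lem:mobile} deals with immobile tokens.
\end{proof}

We apply this at most twice in succession, and the term $\Delta^{-10}$ is always absorbed by the main term.
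Note that every pair of $\Gamma$ at a guest outside $R$ is the pair of a token.

\section{Switchings}\label{sec:switch}
Throughout this section we fix a guest $v$ and a host $x$. Light means light for $v$.

\subsection{Blockers}
An edge $e\ni v$ is \emph{bad} if $\Gamma+(v,x)$ has a conflict on $e$ containing $(v,x)$.
It is \emph{ordinary} if it contains a light guest and $e\cap R\subseteq R_v+v$.
By \eqref{eq:heavy} and \ref{R1}, all but $2\zeta^5\Delta$ edges through $v$ are ordinary.
The guests in $R_v$ are heavy, so the light guests of an ordinary edge $e$ lie outside $R$.
Let $w_e$ be the first of them in a fixed ordering of $U$.
Lemma~\ref{lem:spread} gives the following.
\begin{enumerate}[label={\upshape(B\arabic*)}]
\item\label{B1} With probability $1-o(1)$, no conflict through $(v,x)$ on a non-ordinary edge uses the pair of a token.
\item\label{B2} An ordinary edge is bad with probability $O(p/\zeta)$.
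\item\label{B3} Two ordinary edges $e,f$ with $w_e\ne w_f$ are both bad with probability $O(p^2/\zeta^2)$.
\end{enumerate}
For \ref{B3}, note that one of the two edges has a light guest that the other lacks.

Partition the ordinary edges into \emph{classes} according to their intersection with $R$.
There are $q\le2^{1/\gamma}$ classes.
A value of a token is \emph{blocking} for a class if, for some edge $e$ of the class, the resulting pair contains $w_e$ and forms a conflict on $e$ with $(v,x)$ and pairs from the rest of the state.
A \emph{blocker} is a token whose current value is blocking.
Thus a class has a bad edge exactly when it has a blocker. By \ref{B2}, the expected number of blockers is $O(p\Delta/\zeta)$.

For a blocker owned by a guest, a new value is \emph{harmless} if it differs from $x$ and the new pair lies in no conflict with $(v,x)$.
For a blocker owned by a host (necessarily not $x$), a new value is \emph{harmless} if it has distance at least three from $v$.
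In both cases,
\begin{equation}\label{eq:harmless}
\text{all but an $O(p\Delta^{1-\lambda}+\Delta^2/n)$ proportion of the values are harmless.}
\end{equation}

\subsection{Moving one blocker}
Fix a class, and let $J$ be its number of blockers.
A \emph{move} gives a placed token $\tau$ a legal value $\alpha$, possibly its current one. Its \emph{rate} is
\[\frac{\omega_\tau(\alpha)}{n\max\{m_\tau,\zeta\}}\le\frac1{\zeta n}.\]
These rates are reversible: the weight of a state times the rate of a move is unchanged when the move is reversed.
The moves of one token have total rate at most one, with equality if the token is mobile.

Let $b$ be the total rate of all moves to blocking values.
A move of a blocker is \emph{clean} if the new value is harmless, $J$ drops by exactly one, and $b$ changes by at most one.
The next lemma is where we use, through \ref{R2}, that $F$ has few triangles.

\begin{lemma}\label{lem:clean}
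The expected total rate of the moves of blockers that are not clean is at most $\zeta$.
\end{lemma}

\begin{proof}
Consider a blocker $\tau$ with pair $(w,y)$, where $w=w_e$ and $e$ is a bad edge of the class.
A contribution of at most $\Delta^{-\lambda/2}$ for each such $(\tau,e)$ is \emph{negligible}, because by \ref{B2} it adds $o(\zeta)$ to the expectation.
By \eqref{eq:harmless}, moves to values that are not harmless have negligible rate.
From now on, $\tau$ moves to a harmless value. Let $z$ be the host of its new pair.

\medskip\noindent\emph{Step 1: The number of blockers.}
The move creates no blocker.
Another token can stop being a blocker only if there is a bad ordinary edge $f\ni w$ with $w_f\ne w$.
There are at most $\Delta^{2-\lambda}$ choices of such edges $e,f$.
By \ref{B3}, they contribute $O(\Delta^{2-\lambda}p^2/\zeta^2)=o(\zeta)$.

\medskip\noindent\emph{Step 2: Small changes in $b$.}
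By Markov's inequality it remains to bound the absolute change in $b$, summed over the moves of $\tau$ with their rates as weights.
Each term of $b$, before or after the move, is the rate at which some token acquires a pair $(w',y')$, where $w'=w_f$ for an edge $f$ of the class on which this pair is blocking.
Each $f$ accounts for $O(pn)$ terms, and each term is at most $1/(\zeta n)$.

There are $O(\Delta)$ terms with $y'\in\{y,z\}$, and $O(\Delta^{1-\lambda}pn)$ terms arising from an edge $f$ that shares a light guest with $e$.
These are negligible, and we discard them.
Each remaining term has $w'\ne w$ and is blocking both before and after the move.
Its legality can change only through a conflict with the old or the new pair of $\tau$.

If the term is legal both times, then by \ref{P3} and Lemma~\ref{lem:mass} it changes by
\[O\Big(\frac{S^k(p\deg(ww')+\Delta^2/n)}{\zeta^2n}\Big).\]
The sum of these changes is negligible, since
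\begin{equation}\label{eq:two}
\sum_{w'\text{ light}}\deg(vw')\deg(ww')\le k\Delta^{2-\lambda}.
\end{equation}
A conflict with the new pair is impossible if $\tau$ is owned by a host.
If $\tau$ is owned by $w$, such a conflict occurs for $O(pn\deg(ww'))$ values $z$, of total rate $O(p\deg(ww')/\zeta)$.
By \eqref{eq:two}, this contribution is negligible too.

\medskip\noindent\emph{Step 3: Conflicts with the old pair.}
Let $e,f$ be edges of the class with no common light guest, and let $g$ be an edge containing $w_e$ and $w_f$.
Choose a host $y'$ uniformly, independently of the state.
Let $\mathcal E_e$ be the event that $e$ is bad.
Let $\mathcal E_f$ be the event that $(w_f,y')$ and $(v,x)$ extend by pairs of $\Gamma$ to a conflict on $f$.
Let $\mathcal E_g$ be the event that $(w_f,y')$ extends by pairs of $\Gamma$ to a conflict on $g$.
The remaining contribution to the expectation is at most
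\begin{equation}\label{eq:triangle}
O(1/\zeta)\sum_{e,f}\Pr\Big[\mathcal E_e\cap\mathcal E_f\cap\bigcup_g\mathcal E_g\Big].
\end{equation}
Given the state, each of $\mathcal E_f$ and $\mathcal E_g$ has probability $O(p)$.
Hence $\mathcal E_e\cap\mathcal E_f$ and $\mathcal E_e\cap\mathcal E_g$ have probability $O(p^2/\zeta)$.
So does $\mathcal E_f\cap\mathcal E_g$: fix $y'$ and apply Lemma~\ref{lem:spread} to the guest $w_e\in g\setminus f$.

In particular, the choices of $e,f$ counted in \ref{R2} contribute $O(\zeta^8p^2\Delta^2)=o(\zeta)$ to \eqref{eq:triangle}.
For any other $e,f$, every $g$ satisfies $e\triangle f\not\subseteq g$ or $g\not\subseteq e\cup f\cup R$.
Since $e\cap R=f\cap R$, some guest outside $R$ lies in exactly one of $e,f,g$.
This guest is neither $v$ nor $w_f$, and two of the three events do not involve it.
Fixing $y'$ and applying Lemma~\ref{lem:spread} to this guest gives
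\[\Pr[\mathcal E_e\cap\mathcal E_f\cap\mathcal E_g]=O(p^3/\zeta^2).\]
Choosing $e$, $g$, $w_f$ and $f$ in this order shows that there are $O(\Delta^{3-\lambda})$ triples.
They contribute $O(\Delta^{3-\lambda}p^3/\zeta^3)=o(\zeta)$.
\end{proof}

\subsection{Removing all blockers}
Suppose now that $a\in\{v,x\}$ lies outside $A$.
Let $\tau_0$ be a token of $a$, and let $\alpha_0$ be the value that gives it the pair $(v,x)$.
A state is \emph{promising for $\alpha_0$} if
\begin{enumerate}[label={\upshape(G\arabic*)}]
\item\label{G1} $a$ is not pinned, and placing $\tau_0$ at $\alpha_0$ would preserve \ref{S1} and \ref{S2};
\item\label{G2} $\conf(v,x)\le h$, and every bad edge is ordinary;
\item\label{G3} $\cost(v,x)\le h$.
\end{enumerate}

\begin{lemma}[Unblocking Lemma]\label{lem:unblock}
If the state is promising for $\alpha_0$ with probability at least $1/100$, then $\E\omega_{\tau_0}(\alpha_0)\ge\Delta^{-1/(3T)}$.
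\end{lemma}

\begin{proof}
Let $\mathcal G_i(s)$ be the event that \ref{G1} and \ref{G2} hold, $\cost(v,x)\le s$, and the first $i$ classes contain no bad edge.
Put $h_i=20^ih$. We prove by induction that
\begin{equation}\label{eq:classes}
\Pr[\mathcal G_i((i+1)h)]\ge e^{-h_i}\qquad\text{for }0\le i\le q.
\end{equation}
Since $\gamma,1/T\gg\eta$, the case $i=q$ gives the lemma. For the same reason $e^{-h_q}\ge\sqrt\zeta$.

The case $i=0$ follows from the assumption.
Suppose \eqref{eq:classes} holds for some $i<q$, and define $J$, $b$ and clean moves for class $i+1$.
By harmlessness and \ref{P3}, a clean move takes $\mathcal G_i(s)$ into $\mathcal G_i(s+1)$.
The clean moves from a state have total rate at most $J$. By Lemmas~\ref{lem:mobile} and~\ref{lem:clean}, the expected shortfall is at most $2\zeta$.
The moves counted by $b$ are exactly the reversals of moves of blockers.
So the reversed clean moves from a state have total rate at most $b$, and by reversibility the expected shortfall is at most $\zeta$.

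We first show that $b$ is rarely large when $J$ is small.
Put $L=4h_i$ and $P_j=\Pr[J=j,\ b\ge3L-j]$.
Reversed clean moves take the event defining $P_j$ into the event defining $P_{j+1}$.
For $j<L$, reversibility gives $2LP_j-\zeta\le(j+1)P_{j+1}\le LP_{j+1}$.
Hence $P_j\le2^{j-L}+\zeta$, and
\begin{equation}\label{eq:tail}
\Pr[J\le h,\ b\ge3L]\le2^{h+1-L}+(h+1)\zeta\le e^{-h_i}/2.
\end{equation}

Next, for $0\le j\le h$ put
\[Q_j=\Pr\big[\mathcal G_i((i+2)h-j),\ J=j,\ b\le4L-j\big].\]
As \ref{G2} implies $J\le h$, \eqref{eq:classes} and \eqref{eq:tail} give $\sum_jQ_j\ge e^{-h_i}/2$.
Clean moves take the event defining $Q_j$ into the event defining $Q_{j-1}$, so $jQ_j-2\zeta\le4LQ_{j-1}$.
Therefore $Q_j+\zeta\le\frac{4L}j(Q_{j-1}+\zeta)$, and
\[\sum_jQ_j\le(Q_0+\zeta)\sum_j\frac{(4L)^j}{j!}\le e^{4L}(Q_0+\zeta).\]
Thus $Q_0\ge e^{-17h_i}/2-\zeta\ge e^{-h_{i+1}}$, which proves \eqref{eq:classes} for $i+1$.
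\end{proof}

\section{Embedding spanning hypergraphs with few triangles}\label{sec:main}
To apply Lemma~\ref{lem:unblock} to the tokens of a host, we need the host to have small excess.
We show that otherwise pinning it would greatly increase the weight.

\begin{lemma}\label{lem:excess}
For every host $x\notin A$, the probability that $x$ is unpinned and $\exc(x)\ge1$ is $o(1)$.
\end{lemma}

\begin{proof}
If $k=2$ then $\exc(x)=0$, so let $k\ge3$.
By Lemma~\ref{lem:mobile} we need only consider typical states $\sigma$ in which $x$ is unpinned and $\exc(x)\ge1$.

\medskip\noindent\emph{Step 1: Choosing a guest.}
Call $v\in R$ \emph{suitable} for $\sigma$ if the following hold, where the notions of Section~\ref{sec:switch} refer to $(v,x)$ and blockers of all classes are counted.
\begin{enumerate}
\item $\xi+(v,x)$ is a pinning, adding $(v,x)$ preserves \ref{S2}, and $\cost(v,x)\le\sqrt S\exc(x)$.
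\item Every bad edge is ordinary.
\item There are at most $\zeta^{-2}$ blockers, they are all mobile, and the guests $w,w'$ in the pairs of any two satisfy $\deg(ww')\le\Delta^{1-\lambda/2}$.
\end{enumerate}
By typicality and \ref{P2}, $\sum_v\cost(v,x)=O(n\exc(x)\log\Delta)$.
So the cost condition excludes $o(|R|)$ guests, and \ref{S2} excludes $O(\Delta)$.
By Lemma~\ref{lem:pinnings}, at least $|R|/3$ guests satisfy (i).

For fixed $v$, the probability that (i) holds and (ii) fails is $o(1)$ by \ref{B1}.
The first two parts of (iii) fail with probability $o(1)$ by \ref{B2} and Lemma~\ref{lem:mobile}.
So does the last part, by \ref{B3}, since only $O(\Delta^{2-\lambda/2})$ choices of ordinary edges $e,f$ have $\deg(w_ew_f)>\Delta^{1-\lambda/2}$.
By Markov's inequality, it now suffices to bound the weight of the set $\mathcal X$ of states under consideration that have at least $|R|/4\ge\theta n/8$ suitable guests.

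\medskip\noindent\emph{Step 2: Pinning the host.}
Let $\sigma\in\mathcal X$, let $v$ be suitable, and let $j$ be the number of blockers.
Remove all blockers, which does not increase $\Psi$. Then place them again one at a time, at legal harmless values.
By (iii) and Lemma~\ref{lem:mass}, each has mass at least
\[\zeta-O\big(\zeta^{-2}S^k(p\Delta^{1-\lambda/2}+\Delta^2/n)\big)=(1-o(1))\zeta\]
when its turn comes.
By \eqref{eq:harmless}, the resulting states $\sigma'$ have total weight at least $(\zeta n/2)^j\wt(\sigma)$.

In each $\sigma'$ the pair $(v,x)$ lies in no conflict. Adding it to the pinning therefore gives an $A$-state $\sigma''$.
By \ref{P3}, the changes to $\Gamma$ have altered $\cost(v,x)$ and $\exc(x)$ by $o(1)$.
So (i) and \ref{P4} give
\[\frac{\wt(\sigma'')}{\wt(\sigma')}\ge\frac1n\exp\Big(S(\exc(x)-o(1))-\sqrt S\exc(x)-1-\theta^{-5}\Big)\ge\frac{e^{S/2}}n.\]

\medskip\noindent\emph{Step 3: Counting.}
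The state $\sigma''$ determines $v$ and $\sigma'$.
Given also $j$, there are at most $(2Tk\Delta n)^j$ possibilities for $\sigma$, because each moved token had its pair at a neighbor of $v$.
Summing over $\sigma$ and its suitable guests, we obtain
\[\frac{\theta n}8\sum_{\sigma\in\mathcal X}\wt(\sigma)\le ne^{-S/2}\sum_{j\le\zeta^{-2}}\Big(\frac{4Tk\Delta}\zeta\Big)^jZ(A).\]
Since $S=\zeta^{-120}$, this gives $\Pr[\mathcal X]=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $A$ be good and $a\notin A$. We claim that $Z(A+a)\ge Z(A)/\Delta$.
An $A$-state in which $a$ is pinned is also an $(A+a)$-state, so we may assume that $a$ is pinned with probability less than $1/2$.
Let $\tau_0$ be a token of $a$.
We first show that, for a uniformly random value $\alpha_0$, the state is promising with probability at least $1/15$.

In any state in which $a$ is unpinned, \ref{G1} excludes at most $2n/3+|R|+O(\Delta)$ values.
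Suppose that $a$ is a guest.
By \eqref{eq:conf} and \ref{P1}, the averages of $\conf$ and $\cost$ over the values are at most $h/100$.
Only $O(\zeta^5\Delta pn)=o(n)$ values make a non-ordinary edge bad.
So every state is promising for at least $n/4$ values.

Suppose that $a$ is a host.
By Lemmas~\ref{lem:mobile} and~\ref{lem:excess}, with probability at least $1/3$ the state is typical, $a$ is unpinned and $\exc(a)<1$.
Then $\ell_j(a)\le3M^{-j}\log\Delta+2$ for $j\le k-2$.
By \eqref{eq:conf} and \ref{P2}, the averages of $\conf$ and $\cost$ are at most
\[3k^2M^{-1}\log\Delta+O(c\log\Delta)+O(1)\le h/100.\]
By Lemma~\ref{lem:pinnings}(i) and \eqref{eq:conf}, at most $\theta^2n$ values form a conflict with pinned pairs alone.
This leaves at least $n/4$ values.
Other conflicts on non-ordinary edges have probability $o(1)$ by \ref{B1}, so the bound $1/15$ follows.

Consequently Lemma~\ref{lem:unblock} applies to at least $n/20$ values, and $\E m_{\tau_0}\ge\Delta^{-1/(3T)}/20$.
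Place the $T$ tokens of $a$ one at a time.
By Lemma~\ref{lem:mass} and Jensen's inequality,
\[\frac{Z(A+a)}{Z(A)}\ge\E\big[((m_{\tau_0}-\zeta)^+)^T\big]\ge\big(\Delta^{-1/(3T)}/40\big)^T\ge\frac1\Delta.\]

By induction every set is good, so a $(U\cup V)$-state exists.
Its set of pairs $\Gamma$ is separated and conflict-free.
By \ref{S1}, the tokens of any $m$ unpinned vertices on one side have at least $2m/3$ distinct values, none of them in $R$.
Pinned hosts have distinct neighbors in $R$.
So $\Gamma$ has the required expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:LS}, after decreasing $c$ we may assume that $\Delta$ is large.
Let $G$ be the graph from Lemma~\ref{lem:expander}, with parts $V(H)$ and a new set $V$.
Let $B$ consist of the $k$-subsets of $V$ that can be matched in $G$ onto a non-edge of $H$.
Then $\Delta_{k-1}(B)\le30^kcn\log\Delta/\Delta$, so for small $c$ Lemma~\ref{lem:cover} provides $\Gamma\subseteq U\times V$.

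Join $u\in U$ to $y\in V(H)$ if some $x\in V$ satisfies $(u,x)\in\Gamma$ and $xy\in E(G)$.
In this bipartite graph, every subset $X$ of either side with $|X|\le\lceil n/2\rceil$ has at least $\frac23\cdot\frac32|X|=|X|$ neighbors.
If Hall's condition failed, there would be sets on opposite sides, of total size $n+1$, with no edge between them. The smaller one would contradict the previous sentence.
So there is a perfect matching $\phi\colon U\to V(H)$.

Let $e\in E(F)$.
The $k$ vertices $x\in V$ that witness the matching edges at $e$ are distinct, because $\Gamma$ is separated.
They do not form an edge of $B$, because $\Gamma$ is conflict-free.
Hence $\phi(e)\in E(H)$.
\end{proof}

\section{Embedding arbitrary spanning hypergraphs}\label{sec:greedy}
The constants in this section are unrelated to those above, except for $\lambda=1/(2k)$.

\begin{theorem}\label{thm:greedy}
Let $k\ge3$, $0<\eps<1/10$ and $1/k,\eps\gg1/\Delta\gg1/n$. Put $p=(1-\eps)/\Delta$.
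Every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(1-p)n$ contains every $n$-vertex $k$-graph $F$ with $\Delta_1(F)\le\Delta$.
\end{theorem}

\begin{proof}
Choose $1/\Delta\gg\beta\gg\rho\gg\eta\gg\theta\gg1/T\gg1/m\gg1/n$, with $1/\eta$, $T$ and $m$ integers.
Given a partial embedding $\phi$, the \emph{list} of a guest $v$ is the set of $x\in V(H)$ such that $\phi(e-v)+x\in E(H)$ for every edge $e\ni v$ with $e-v$ embedded.
Each such edge excludes at most $pn$ vertices, so lists have size at least $\eps n$.
The family $\mathcal L$ of all possible lists has size polynomial in $n$.

\medskip\noindent\emph{Step 1: Finding absorbers.}
Take $\lfloor\beta n\rfloor$ guests at pairwise distance at least four.
Let $v$ be one of them, and let $N[v]$ consist of $v$ and its neighbors.
An embedding of $F[N[v]]$ \emph{absorbs} $(x,L)\in V(H)\times\mathcal L$ if it sends $v$ into $L$ and remains an embedding when $v$ is moved to $x$.

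We count these embeddings by placing first $v$, then its heavy neighbors, then its light neighbors, imposing every edge through $v$ for both positions of $v$.
A heavy neighbor meets at most $\Delta$ constraints by \eqref{eq:heavy}, and a light neighbor meets at most $\Delta+\Delta^{1-\lambda}$.
So there are at least $\eps n/3$ choices at each step.

Now map all the sets $N[v]$ independently and uniformly into $V(H)$.
By Chernoff's inequality, with high probability each $(x,L)$ is absorbed by at least $(\eps/3)^{k\Delta}\beta n/2$ of the maps.
The expected number of maps whose image meets another image is at most $(k\Delta\beta)^2n$.
Discard these, and the maps that are not embeddings.
We obtain a partial embedding in which every $(x,L)$ has at least $\rho n$ absorbers.
Let $U'$ and $V'$ be the sets of remaining vertices of $F$ and $H$.

\medskip\noindent\emph{Step 2: A weighted greedy embedding.}
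Let $\mu\in[0,1]^{V'}$.
Each guest in $U'$ independently receives a uniform \emph{time} in $[0,1]$ and $T$ independent \emph{proposals}.
A proposal equals $x\in V'$ with probability $\mu_x/n$, and is blank otherwise.
Two guests are \emph{linked} if they are adjacent or propose a common vertex.
Divide $[0,1]$ into $m$ equal intervals and process the guests in order of time.
We skip a guest if it is linked to an earlier guest in its own interval, which has probability at most $(k\Delta+T^2)/m$.
Any other guest takes its first proposal that is unused and lies in its list, if there is one.

The probability $\pi_x$ that $x$ is used is continuous in $\mu$, and vanishes if $\mu_x=0$.
By Brouwer's theorem, the map that replaces each $\mu_x$ by the point of $[0,1]$ nearest to $\mu_x+1-\eta-\pi_x$ has a fixed point.
For this $\mu$,
\begin{equation}\label{eq:fixed}
\pi_x\le1-\eta\text{ for all }x\in V',\text{ with equality if }\mu_x<1.
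\end{equation}

With probability $1-n^{-\omega(1)}$, every guest is linked to at most $\log n$ others.
Compare two such outcomes whose random data differ on a set $Y$ of guests.
By induction over the intervals, a guest can be treated differently only if it is within distance $m$ of $Y$ in the union of the two link graphs.
So on these outcomes, the number of unused vertices in a fixed set is Lipschitz in the Hamming metric, with a constant polylogarithmic in $n$.
Extend it to a function on all outcomes with the same Lipschitz constant and range $[0,n]$, and apply McDiarmid's inequality.
By \eqref{eq:fixed}, any fixed set of at least $\eta n$ vertices of $V'$ keeps $\eta^2n/2$ unused vertices with probability $1-n^{-\omega(1)}$.

\medskip\noindent\emph{Step 3: Almost all vertices are used.}
Choose $0\le i<1/\eta$ such that at most $\eta n$ vertices have $\theta^{i+1}<\mu_x\le\theta^i$.
Let $X=\{x:\mu_x>\theta^{i+1}\}$ and $s=|X|/n$.
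We claim that $s\le\rho/2$. Suppose otherwise.

Let $b(v)$ count the edges through $v$ whose other guests all have earlier times or lie outside $U'$.
Call $v\in U'$ \emph{open} if $p\,b(v)\le s-2\eta$.
The expected number of open guests is at least $|X|$.
Indeed, if $s\ge1-\eps/2$ then all of $U'$ is open.
Otherwise, consider one of the at least $(1-k^2\Delta^2\beta)n$ guests $v\in U'$ with no neighbor outside $U'$, and condition on its time $t$.
\begin{itemize}
\item If $s\le1/10$ and $t\le2s$, then $\E b(v)\le4s^2\Delta$, since $k\ge3$. So $b(v)\le s\Delta$ with probability at least $3/5$.
\item If $s>1/10$ and $t\le(1+\eps/4)s$, select a light guest from each edge through $v$ that has one. By \eqref{eq:heavy}, $b(v)$ is at most $\sqrt\Delta$ plus the number of edges whose selected guest is earlier than $v$. This number has mean at most $t\Delta$ and variance at most $\Delta^{2-\lambda}$. So $b(v)\le(1+\eps/2)s\Delta$ with probability at least $1-\eps/20$.
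\end{itemize}
In both cases $v$ is open with probability at least $(1+\eps/8)s$, which suffices.

The list of an open guest contains at least $\eta n$ vertices with $\mu_x>\theta^i$.
By Step~2 and a union bound over $\mathcal L$, with probability $1-o(1)$ at least $\eta^2n/2$ of them are unused when its turn comes.
Given such a past, each proposal hits one of these with probability at least $\theta^i\eta^2/2$, and hits $V'\setminus X$ with probability at most $\theta^{i+1}$.
So the probability that a given guest is open and is not embedded in $X$ is at most
\[\frac{k\Delta+T^2}m+\frac{2\theta}{\eta^2}+\Big(1-\frac{\theta^i\eta^2}2\Big)^T+o(1)\le\eta^2.\]
Hence $\sum_{x\in X}\pi_x\ge|X|-\eta^2n>(1-\eta)|X|$, contradicting \eqref{eq:fixed}.
This proves the claim.
Equality holds in \eqref{eq:fixed} outside $X$, so some outcome leaves at most $(s+\eta)n\le\rho n$ vertices unused.

\medskip\noindent\emph{Step 4: Using the absorbers.}
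Take an unembedded guest $u$, with current list $L$, and an unused vertex $x$.
Choose an absorber for $(x,L)$ that has not been used, say with center $v$.
Move $v$ to $x$, and embed $u$ at the former image of $v$.
This is again a partial embedding, since $u$ is not adjacent to $v$ and the neighbors of $v$ never move.
Repeating this at most $\rho n$ times embeds $F$.
\end{proof}

\section{Short proofs}\label{sec:short}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
A lower bound on the relative $d$-degree implies the same bound on the relative vertex degree.
So Theorem~\ref{thm:LS} gives $1-\delta_{k,d}(\Delta)\ge1/(2ek\Delta)$ in all cases, and we may assume that $\Delta$ is large.
If $k$ is odd and $d=k-1$, use Theorem~\ref{thm:odd} and Proposition~\ref{prop:random}.
Otherwise, Proposition~\ref{prop:parity} with $q>\Delta/2$ gives $1-\delta_{k,d}(\Delta)\le2k/\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
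Combine Theorem~\ref{thm:greedy} with Proposition~\ref{prop:parity} for $q=\Delta$.
\end{proof}

\section{Concluding remarks}\label{sec:end}
\subsection{Odd uniformity}
Our proof gives a very small constant $c$, and we do not know whether $(1-\delta_{k,k-1}(\Delta))\Delta/\log\Delta$ converges for odd $k$.
We have also not tried to optimize the range $\Delta\le n^{1/3}$.
Some restriction is needed in Theorem~\ref{thm:main}, already for bipartite graphs~\cite{ABSS}.

\subsection{Even uniformity}
For even $k\ge4$, our results place $(1-\delta_{k,k-1}(\Delta))\Delta$ between $1-o(1)$ and $2$, and show that it tends to $1$ along the powers of two.
The construction in Proposition~\ref{prop:parity} relies on a group of exponent two.
It would be interesting to decide whether this quantity converges, as it does for graphs, or oscillates between consecutive powers of two.

\end{document}
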